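\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\da}{\mathrm{da}}
\newcommand{\rc}{\mathrm{rc}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Lexicographic Bounds for Hardy Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
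Aschenbrenner and van den Dries proved that differentially algebraic extensions preserve shortness of Hardy fields. We extend this to all ordinals and to arbitrary fields of coefficients, and make it quantitative: if a Hardy field embeds as an ordered set into the lexicographic power $2^\alpha$, then its differentially algebraic Hardy field extensions embed into $2^{\alpha^\omega}$. The main step is an optimal bound for one equation: the zeros in a Hardy field of a differential polynomial of order $r$ and degree $d$ in its highest derivative embed into $\R^r\times\{1,\dots,d\}$. These results are proved for pre-$H$-fields. We also extend the shortness theorem to a large class of o-minimal differential equations.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A (totally) ordered set is \emph{short} if it contains no copy of $\omega_1$ or of its reverse. Aschenbrenner and van den Dries \cite[Theorems~A and~3.4]{Short} showed that a differentially algebraic pre-$H$-field extension of a short pre-$H$-field is short, provided its ordered residue field is short. Here we ask how large such an extension can be as an ordered set.

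We order all products lexicographically, the first coordinate dominating, and embeddings are embeddings of ordered sets. The \emph{height} $\hgt X$ of an ordered set $X$ is the least ordinal $\alpha$ such that $X$ embeds into $2^\alpha=\{0,1\}^\alpha$; this is the representability number of $X$ in $\{0,1\}$ from \cite{Gia}. For example, $\hgt\R=\omega$. Borel linear orders have countable height \cite{HMS}, and sets of countable height are short. The field $\T$ of transseries is short \cite[Corollary~5.20]{AD}, but has uncountable height (Example~\ref{ex:T}).

Recall that an \emph{$H$-field} is an ordered differential field $K$ with constant field $C$ such that $h'>0$ whenever $h>C$, and each element of the convex hull $\mathcal O$ of $C$ is congruent to a constant modulo the maximal ideal of $\mathcal O$. A \emph{pre-$H$-field} is an ordered valued differential subfield of an $H$-field. Every Hardy field is a pre-$H$-field whose residue field embeds into $\R$.

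In the next two theorems $E$ is a pre-$H$-field with ordered residue field $\kk$, and $\kk^{\rc}$ is the real closure of $\kk$. For a subfield $F$ of $E$, \emph{not necessarily closed under the derivation}, let $F^{\da}$ be the set of zeros in $E$ of nonzero differential polynomials with coefficients in $F$.

\begin{theoremA}
Let $F$ be any subfield of $E$.
\begin{enumerate}
\item[(i)] Every ordinal that embeds into $F^{\da}$ embeds into $F$ or into $\kk$.
\item[(ii)] If $F$ and $\kk^{\rc}$ have height at most $\alpha$, then $F^{\da}$ has height at most $\alpha^\omega$ \textup(ordinal exponentiation\textup).
\end{enumerate}
\end{theoremA}

\noindent
The theorem from \cite{Short} is the case of (i) where the ordinal is $\omega_1$ and $F$ is a differential subfield. The last restriction matters, since a short subfield can generate a differential field that is not short (Example~\ref{ex:nondiff}). By (ii), differentially algebraic extensions of Hardy fields preserve countable height.

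We deduce Theorem~A from a differential version of the fact that a polynomial of degree $d$ has at most $d$ zeros.

\begin{theoremB}
Let $P\in E\{Y\}$ have order $r$ and degree $d\ge1$ in $Y^{(r)}$. Then the set of zeros of $P$ in $E$ embeds into $(\kk^{\rc})^r\times\{1,\dots,d\}$.
\end{theoremB}

\noindent
This is optimal for all $r$ and $d$ (Example~\ref{ex:sharp}). The closest earlier result is due to Aschenbrenner, van den Dries, and van der Hoeven \cite[Section~6]{Dim}: in $\T$, such a zero set is co-analyzable relative to the constants in the sense of \cite{HHM}, and can be split into finite sets by finitely many successive definable maps to the constants. The problem of bounding the number of steps uniformly is discussed in \cite{ZH}. Theorem~\ref{thm:fibered} shows that $r$ steps suffice, that the maps can be taken increasing, and that the final sets have at most $d$ elements. (For lexicographic embeddings of definable orders in the o-minimal setting, see \cite{Ram}.) Over a countable base we obtain the best possible bound for the whole extension:

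\begin{corC}
Every differentially algebraic Hardy field extension of a countable Hardy field embeds, as an ordered set, into the polynomial ring $\R[x^{-1}]$.
\end{corC}

\noindent
Our last result goes beyond algebraic differential equations. Let $T$ be a complete, model complete o-minimal theory of ordered fields, possibly with extra structure. An \emph{$H_T$-field} \cite{Kap} is a model of $T$ with a derivation that makes it an $H$-field and satisfies the chain rule for all $\mathcal C^1$-functions definable without parameters. Hardy fields containing $\R$ and closed under the functions definable in an o-minimal expansion of the real field are examples.

\begin{theoremD}
Suppose $T$ is power bounded, or is the theory of $(\mathcal R,\exp)$ for a polynomially bounded o-minimal expansion $\mathcal R$ of the real field defining $\exp|_{[-1,1]}$. Let $H\subseteq E$ be an extension of $H_T$-fields such that each $y\in E$ satisfies an equation
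\[y^{(r)}=\Phi\big(y,\dots,y^{(r-1)}\big)\]
with $\Phi$ definable over $H$ in the language of $T$. Then every ordinal that embeds into $E$ embeds into $H$ or into the constant field of $E$.
\end{theoremD}

\noindent
This applies, for instance, to $\R_{\mathrm{an},\exp}$. The proof is a counting argument that does not use the Newton-Liouville closures on which \cite{Short} relies.

Two questions remain. We do not know whether $\alpha^\omega$ in Theorem~A(ii) can be lowered to $\alpha\cdot\omega$; no smaller bound is possible for $\alpha=\omega$. Nor do we know whether Theorem~D holds for every o-minimal $T$.

We use the notation of the book [ADH]. As in \cite{Short}, an $H$-field is \emph{closed} if it is $\omega$-free, newtonian, and Liouville closed. The words ``increasing'' and ``monotone'' are meant in the weak sense.

\subsection*{Organization of the paper}
Section~\ref{sec:ord} shows how an intermediate value property turns bounds for single zero sets into bounds for their union. Section~\ref{sec:const} contains the key point, that a solution of an equation of order $r$ involves at most $r$ successive constants of integration, and a differential Rolle lemma. In Section~\ref{sec:main} we prove Theorems~A and~B and Corollary~C. Section~\ref{sec:omin} proves Theorem~D and is independent of Sections~\ref{sec:const} and~\ref{sec:main}.

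\section{Heights of Ordered Sets}\label{sec:ord}

\noindent
\emph{In this section $X$ and $V$ are ordered sets, $\kappa$ is an uncountable regular cardinal, and $\beta$ is an infinite ordinal.} Call $X$ \emph{$\kappa$-short} if it has no strictly monotone sequence of length $\kappa$. A countable union of $\kappa$-short subsets of an ordered set is $\kappa$-short. Given a strictly monotone sequence $(x_\xi)_{\xi<\kappa}$ in $X$, call the convex hulls of the sets $\{x_\eta:\eta\ge\xi\}$ its \emph{tails}. By regularity, a subset of $X$ that meets every tail is not $\kappa$-short.

\subsection*{Separating points}
Every subset of $2^\alpha$ has a supremum in $2^\alpha$. Moreover, every $V\subseteq2^\beta$ has a cofinal subset of cardinality at most $|\beta|$: if $V$ has no maximum, choose one element of $V$ for each position at which some element of $V$ first differs from $\sup V$. Note also that if $X\to2^\alpha$ is increasing with fibers of height at most $\gamma$, then $\hgt X\le\alpha+\gamma$.

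\begin{lemma}\label{lem:sep}
Let $A\subseteq X$ and $\hgt A\le\alpha$. There is an increasing map $X\to2^{\alpha+2}$ each of whose fibers is a single point of $A$ or is disjoint from $A$.
\end{lemma}
\begin{proof}
Extend an embedding $e\colon A\to2^\alpha$ to the increasing map $x\mapsto\sup\{e(a):a\in A,\ a\le x\}$ on $X$. Each fiber contains at most one $a\in A$. Append the digits $00$, $01$, or $10$ according as $x<a$, $x=a$, or $x>a$, and $00$ if there is no such $a$.
\end{proof}

\noindent
Concatenating such maps gives, for subsets $A_\xi$ of $X$,
\begin{equation}\label{eq:union}
\hgt\Big(\bigcup_{\xi<\gamma}A_\xi\Big)\ \le\ \sum_{\xi<\gamma}(\hgt A_\xi+2).
\end{equation}

\subsection*{Maps with the intermediate value property}
The map in the next lemma need not be monotone.

\begin{lemma}\label{lem:darboux}
Suppose $\pi\colon X\to V$ maps convex sets onto convex sets.
\begin{enumerate}
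\item[(i)] If $V$ and all fibers of $\pi$ are $\kappa$-short, then so is $X$.
\item[(ii)] If $V$ and all fibers of $\pi$ have height at most $\beta$, then $\hgt X\le\beta^6$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose $X$ has a strictly monotone sequence of length $\kappa$. The images of its tails form a descending chain of nonempty convex subsets of $V$. This chain is eventually constant, since otherwise it loses points $\kappa$ many times on the same side, giving a strictly monotone sequence of length $\kappa$ in $V$. So some fiber of $\pi$ meets every tail, a contradiction.

For (ii), regard $V$ as a subset of $2^\beta$. We construct maps $s_\xi\colon X\to2^{\beta^4}$ for $\xi<\beta$ such that for each $\xi\le\beta$ the concatenation $(s_\eta)_{\eta<\xi}$ is increasing and determines the first $\xi$ digits of $\pi$. This condition persists at limit stages. Let $\xi<\beta$ and let $J$ be a fiber of $(s_\eta)_{\eta<\xi}$. Digit $\xi$ splits $\pi(J)$ into sets $V_0<V_1$. Take a cofinal $B\subseteq V_0$ with $|B|\le|\beta|$, and put $A:=J\cap\pi^{-1}(B)$. By \eqref{eq:union}, $\hgt A\le(\beta+2)\beta\le\beta^3$. Any convex subset of $J$ whose image meets both $V_0$ and $V_1$ must meet $A$. Hence Lemma~\ref{lem:sep}, applied to $A\subseteq J$, gives a suitable $s_\xi$ on $J$.

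The result is an increasing map $X\to2^{\beta^5}$ whose fibers lie in fibers of $\pi$. Thus $\hgt X\le\beta^5+\beta\le\beta^6$.
\end{proof}

\begin{cor}\label{cor:vs}
Let $V$ be an ordered vector space of finite dimension $n$ over an ordered field $F$. If $F$ is $\kappa$-short, then so is $V$. If $\hgt F\le\beta$, then $\hgt V\le\beta^{6^n}$.
\end{cor}
\begin{proof}
A nonzero linear form $V\to F$ maps convex sets onto convex sets, since a convex subset of $V$ contains the line segment joining any two of its points. Its fibers are translates of its kernel. Now use induction on $n$.
\end{proof}

\noindent
Let $K$ be an ordered differential field. For $P\in K\{Y\}$ let $Z(P)$ be its zero set in $K$. We say that $P$ has the \emph{intermediate value property} if $P(a)<0<P(b)$ implies that $P$ has a zero between $a$ and $b$.

\begin{prop}\label{prop:family}
Let $F$ be a subfield of $K$ and $W$ a finite-dimensional $F$-linear subspace of $K\{Y\}$ whose elements have the intermediate value property. Let $Z(W)$ be the union of the sets $Z(P)$ with $0\ne P\in W$.
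\begin{enumerate}
\item[(i)] If $F$ and all these $Z(P)$ are $\kappa$-short, then so is $Z(W)$.
\item[(ii)] If $F$ and all these $Z(P)$ have height at most $\beta$, then $\hgt Z(W)\le\beta^N$ for some $N<\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n=\dim W$, the case $n=0$ being trivial. Write $W=W_0\oplus FM$ with $M\ne0$, and put $A:=Z(W_0)$.

Let $J$ be a nonempty convex subset of $K$ disjoint from $A$. Each nonzero $Q\in W_0$ has constant nonzero sign on $J$, and these signs make $W_0$ an ordered vector space over $F$. Each $y\in J\cap Z(W)$ is a zero of $M-Q$ for a unique $Q=:\pi(y)\in W_0$. If $\pi(y)<Q<\pi(z)$, then $(M-Q)(y)<0<(M-Q)(z)$, so $\pi$ takes the value $Q$ between $y$ and $z$. Thus Lemma~\ref{lem:darboux} applies to $\pi\colon J\cap Z(W)\to W_0$. With Corollary~\ref{cor:vs} it shows that $J\cap Z(W)$ is $\kappa$-short in case (i), and has height at most $\beta^{6^n}$ in case (ii).

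In case (i), $A$ is $\kappa$-short by induction. So a strictly monotone sequence of length $\kappa$ in $Z(W)$ would have a tail $J\subseteq K$ disjoint from $A$, which is impossible. In case (ii), Lemma~\ref{lem:sep} for $A\subseteq K$ gives $\hgt Z(W)\le\hgt A+2+\beta^{6^n}$.
\end{proof}

\begin{lemma}\label{lem:regular}
The least ordinal $\kappa(F)$ that does not embed into an ordered field $F$ is an uncountable regular cardinal, and $F$ is $\kappa(F)$-short.
\end{lemma}
\begin{proof}
All countable ordinals embed into $\Q$, and $F$ embeds into each of its nonempty open intervals. So if $\mu$ and $\gamma_\xi$ ($\xi<\mu$) embed into $F$, then so does $\mu+1$, and hence so does $\sum_{\xi<\mu}\gamma_\xi$. This gives the first claim. For the second, use $x\mapsto-x$.
\end{proof}

\section{Constants of Integration}\label{sec:const}

\noindent
We need the following facts about a closed $H$-field $K$ with constant field $C$.
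\begin{enumerate}
\item[(C1)] Every pre-$H$-field with ordered residue field $\kk$ extends to a closed $H$-field with constant field isomorphic to $\kk^{\rc}$. (See the proof of [ADH, 16.4.9], and that of \cite[Theorem~3.4]{Short}.)
\item[(C2)] Closed $H$-fields form an elementary class of ordered valued differential fields, and each subset of $C$ definable in $K$ is a finite union of points and intervals of $C$ [ADH, 16.0.2].
\item[(C3)] Each $P\in K\{Y\}$ has the intermediate value property \cite[Corollary~1.7]{IVP}.
\item[(C4)] Each nonzero linear differential operator over $K$ maps $K$ onto $K$ [ADH, 14.2.2].
\item[(C5)] If $L$ is a differentially algebraic pre-$H$-field extension of $K$, then $\Gamma_K^>$ is coinitial in $\Gamma_L^>$ \cite[Theorem~1.3.1]{Norm}, and for $y\in L\setminus K$ the set $v(y-K)$ has a largest element [ADH, 11.4.7, 11.4.8, 14.0.2].
\end{enumerate}
Multiplying the derivation $\partial$ of $K$ by a suitable positive element of $K$ gives a closed $H$-field with small derivation, meaning that $a\prec1\Rightarrow a'\prec1$. This does not change the constants or the definable sets. Nor does it change the order of a differential polynomial or its degree in the highest derivative.

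\emph{In the rest of this section $K$ is a closed $H$-field with small derivation and constant field $C$, and $F,F_0,F_1,\dots$ are closed $H$-subfields of $K$.} As usual $a^\dagger=a'/a$, $\psi(va)=v(a^\dagger)$ for $va\ne0$, and $[\gamma]$ is the archimedean class of $\gamma$. The set
\[\I(K)=\{h\in K:\ h\preccurlyeq a'\text{ for some }a\preccurlyeq1\}\]
is an $\mathcal O$-submodule of the maximal ideal of $\mathcal O$. We have $a^\dagger\in\I(K)$ if $a\asymp1$, and $a^\dagger>\I(K)$ if $a\succ1$.

Say that $y\in K$ \emph{gains the constant $c$ over $F$} if $c\in C\setminus F$ and $u\sim c$ for some $u\in F\langle y\rangle$.

\subsection*{Finding a constant}
The sequence of best approximations in the next proof comes from [ADH, Section~16.1]. What we add is that it yields a monotone map.

\begin{lemma}\label{lem:gain}
Let $y\in K\setminus F$ be differentially algebraic over $F$. Then there are an $F$-definable convex set $U\ni y$ and an $F$-definable increasing map $f\colon U\to C$ such that $c:=f(y)\notin F$ and every $z\in f^{-1}(c)$ gains $c$ over $F$.
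\end{lemma}
\begin{proof}
By (C5), take $b_0\in F$ such that $y_0:=y-b_0$ has maximal valuation. Given $y_n$, we stop if $vy_n\in\Gamma_F$. Otherwise $y_n^\dagger\notin F$, because every element of $F$ is a logarithmic derivative of an element of $F^\times$. We then take $b_{n+1}\in F$ such that $y_{n+1}:=y_n^\dagger-b_{n+1}$ has maximal valuation, and $a_n\in F^\times$ with $a_n^\dagger=b_{n+1}$. Put $\beta_n:=v(y_n/a_n)\notin\Gamma_F$. Then
\[y_{n+1}=(y_n/a_n)^\dagger\notin\I(K),\qquad vy_{n+1}=\psi(\beta_n).\]

Suppose this never stops. Then $\psi(\beta_n)\notin\Gamma_F$, so $[\beta_n]\notin[\Gamma_F]$, for all $n$. Given $n$, (C5) provides a nonzero $\gamma\in\Gamma_F$ with $[\gamma]<[\beta_n]$. Since $\psi(\beta_n)-\psi(\gamma)\in\beta_{n+1}+\Gamma_F$, the standard inequality [ADH, 6.5.4] gives
\[[\beta_{n+1}]\ \le\ [\psi(\beta_n)-\psi(\gamma)]\ <\ [\beta_n-\gamma]\ =\ [\beta_n].\]
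So the $\beta_n$ are $\Q$-linearly independent over $\Gamma_F$. This contradicts that $F\langle y\rangle$ has finite transcendence degree over $F$.

Thus we stop at some $n$. Take $\fm\in F^\times$ and $c\in C^\times$ with $y_n\sim c\fm$. The maximality of $vy_n$ gives $c\notin F$. Define
\[g_0(z):=z-b_0,\qquad g_{i+1}(z):=g_i(z)^\dagger-b_{i+1}\quad(i<n),\]
so $g_i(y)=y_i$. Put $I_0:=\{0\}$ and $I_i:=\I(K)$ for $i\ge1$. Starting with $U_{-1}:=K$, let $U_i$ be the set of $z\in U_{i-1}$ for which $g_i(z)$ lies outside the convex subgroup $I_i$, on the same side as $y_i$.

We claim that $z\mapsto g_i(z)+I_i\colon U_{i-1}\to K/I_i$ is monotone for $i\le n$, so that each $U_i$ is convex. This is clear for $i=0$. Suppose it holds for $i$. On $U_i$ the sign of $g_i$ is constant, and $g_i(z)-g_i(w)\in I_i$ implies $g_i(z)\sim g_i(w)$. Hence $g_i$ is monotone on $U_i$ up to $\sim$, and $vg_i$ is monotone on $U_i$. As $va\mapsto a^\dagger+\I(K)$ is well defined and decreasing, the claim follows for $i+1$.

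So $U:=\{z\in U_n:g_n(z)\asymp\fm\}$ is convex, and the map $f\colon U\to C$ given by $f(z)\sim g_n(z)/\fm$ is monotone. Replace $\fm$ and $c$ by their negatives if necessary to make $f$ increasing.
\end{proof}

\subsection*{Counting constants}
The transseries solutions of algebraic differential equations and their integration constants are studied in \cite{vdH}. To bound the number of such constants, we imitate the classical device of differentiating a solution with respect to a parameter, which produces a solution of the linearized equation. For $P\in K\{Y\}$ of order $r$ and $y\in K$, put
\[S_P:=\frac{\partial P}{\partial Y^{(r)}},\qquad A_{P,y}:=\sum_{k\le r}\frac{\partial P}{\partial Y^{(k)}}(y)\,\partial^k\in K[\partial].\]
If $P$ is a minimal annihilator of $y$ over a differential subfield of $K$, then $S_P(y)\ne0$, so $A_{P,y}\ne0$.

\begin{lemma}\label{lem:extend}
Let $M$ be a differential subfield of $K$ and $\theta\colon M\to K$ a derivation commuting with $\partial$. Let $y\in K$ have minimal annihilator $P$ over $M$, and let $P^\theta$ result from applying $\theta$ to the coefficients of $P$. If $h\in K$ and $P^\theta(y)+A_{P,y}(h)=0$, then $\theta$ extends to a derivation $M\langle y\rangle\to K$ that commutes with $\partial$ and sends $y$ to $h$.
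\end{lemma}
\begin{proof}
Consider the differential ring $K[\tau]$ with $\tau^2=0$ and $\tau'=0$, and the differential ring morphism $M\{Y\}\to K[\tau]$ given by $a\mapsto a+\theta(a)\tau$ for $a\in M$ and $Y\mapsto y+h\tau$. It kills $P$, and sends $Q$ to a unit whenever $Q(y)\ne0$. If $Q(y)=0$, then multiplying $Q$ by powers of the initial and the separant of $P$ puts it in the differential ideal generated by $P$, so $Q$ is killed too. The morphism thus induces one on $M\langle y\rangle$. Take its coefficient of $\tau$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $w,z_1,\dots,z_s\in K$ with $w\sim c\in C\setminus F$ and $z_1,\dots,z_s\prec1$. Suppose $R\in F[Y_0,\dots,Y_s]$ vanishes at $(w,z_1,\dots,z_s)$, and let $p_k$ be the value of $\partial R/\partial Y_k$ at this point. If $p_0\ne0$, then $p_0\prec p_k$ for some $k\ge1$.
\end{lemma}
\begin{proof}
As $C\cap F$ is real closed, the residue of $w$ is transcendental over the residue field of $F$. So $F(w)$ carries the gaussian valuation, and the $F$-linear derivation $\delta$ of $F(w)$ with $\delta w=1$ is small. Its extension to the real closure $M$ of $F(w)$ in $K$ is small as well [ADH, 6.2.1]. By model completeness of real closed fields with a nontrivial convex valuation [ADH, Section~3.6], $M$ is an elementary substructure of $K$ as an ordered valued field. So if the lemma fails, it fails for the same $w$ and $R$ and some $z_1,\dots,z_s\in M$. But then applying $\delta$ gives $p_0=-\sum_{k\ge1}p_k\,\delta z_k$ with all $\delta z_k\prec1$, a contradiction.
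\end{proof}

\noindent
Let $y\in K$ be differentially algebraic over $F$ and $L:=F\langle y\rangle$. Let $D(y|F)$ be the $C$-linear space of $F$-linear derivations $\theta\colon L\to K$ that commute with $\partial$. Such a $\theta$ is determined by $\theta y$, and $A_{P,y}(\theta y)=0$ for a minimal annihilator $P$ of $y$ over $F$. Hence
\begin{equation}\label{eq:dim}
\dim_C D(y|F)\ \le\ \operatorname{order}P.
\end{equation}
Let $D^\circ(y|F)$ be the subspace of those $\theta$ with $\theta\varepsilon\prec1$ for all $\varepsilon\prec1$ in $L$.

\begin{lemma}\label{lem:tangent}
If $w\in L$ and $w\sim c\in C\setminus F$, then $\theta w\sim1$ for some $\theta\in D(y|F)$.
\end{lemma}
\begin{proof}
Let $P$ be a minimal annihilator of $w$ over $F$, of order $s$, and $A:=A_{P,w}$. It is enough to find $h\sim1$ with $A(h)=0$. Indeed, Lemma~\ref{lem:extend} then extends the zero derivation on $F$ to $F\langle w\rangle$ with $w\mapsto h$, and by (C4) it applies again to reach $L$.

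By (C5) for $F\langle w,c\rangle$, take $\fm\in F^>$ with $w-c\prec\fm\prec1$. Put $\delta:=(\fm^\dagger)^{-1}\partial$. Then $\delta(\fm^q)=q\fm^q$ for $q\in\Q$, and $a\prec\fm$ implies $\delta a\prec\fm$. So $z_k:=\delta^k(w)/\fm\prec1$ for $k\ge1$. Write
\[P=R\big(Y,\ \delta(Y)/\fm,\ \dots,\ \delta^s(Y)/\fm\big),\qquad R\in F[Y_0,\dots,Y_s].\]
In the notation of Lemma~\ref{lem:gauss} we have $A=p_0+\fm^{-1}\sum_{k\ge1}p_k\delta^k$. If $p_0=0$, take $h=1$. Otherwise $p_0\prec p:=\max_{k\ge1}|p_k|$. For all but finitely many rational $q\in(0,1)$ we have $\sum_{k\ge1}p_kq^k\asymp p$, and then
\[A(\fm^q)\ \asymp\ \fm^{q-1}p\ \succ\ p_0\ =\ A(1).\]
So $A(1-\fm^q)$ and $A(1+\fm^q)$ have opposite signs, and (C3) gives $h$.
\end{proof}

\begin{prop}\label{prop:drop}
Let $y$ be differentially algebraic over $F$ and gain $c$ over $F$. If $F\subseteq F_1$ and $c\in F_1$, then $\dim D^\circ(y|F_1)<\dim D^\circ(y|F)$.
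\end{prop}
\begin{proof}
Take $u\in L$ with $u\sim c$. Restriction embeds $D^\circ(y|F_1)$ into $D^\circ(y|F)$, and each $\theta\in D^\circ(y|F_1)$ satisfies $\theta u=\theta(u-c)\prec1$. So it suffices to find $\theta\in D^\circ(y|F)$ with $\theta u\asymp1$.

Since $D:=D(y|F)$ has finite dimension, there are nonzero $\varepsilon_1,\dots,\varepsilon_m\prec1$ in $L$ such that
\[D^\circ(y|F)=\{\theta\in D:\ \theta\varepsilon_1,\dots,\theta\varepsilon_m\prec1\}.\]
For $a\in L$ the set $V(a):=\{v(\theta a):\theta\in D,\ \theta a\ne0\}$ is finite, because nonzero elements of $K$ with distinct valuations are $C$-linearly independent. By (C5), for each $j$ there are infinitely many values $vg$ with $g\in F$ and $1\prec g\prec1/\varepsilon_j$. As $V(g\varepsilon_j)=vg+V(\varepsilon_j)$, we can choose such elements $g=g_j$ making the sets
\[V(u)\cup\{0\},\quad V(g_1\varepsilon_1),\quad\dots,\quad V(g_m\varepsilon_m)\]
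pairwise disjoint. Now $u+\sum_jg_j\varepsilon_j\sim c$, so Lemma~\ref{lem:tangent} gives $\theta\in D$ with
\[\theta u+\sum_jg_j\,\theta\varepsilon_j\ \sim\ 1.\]
The nonzero terms on the left have distinct valuations, and only the first can have valuation $0$. Thus $\theta u\asymp1$ and $g_j\theta\varepsilon_j\prec1$ for all $j$. In particular $\theta\in D^\circ(y|F)$.
\end{proof}

\begin{cor}\label{cor:chain}
Let $F_0\subseteq\dots\subseteq F_k$, and suppose that for each $i<k$, the element $y\in K$ gains over $F_i$ a constant lying in $F_{i+1}$. If $y$ is a zero of a nonzero differential polynomial over $F_0$ of order at most $r$, then $k\le r$, and $y\in F_k$ if $k=r$.
\end{cor}
\begin{proof}
Proposition~\ref{prop:drop} and \eqref{eq:dim} give $k\le r$. If $y\notin F_k$, then by Lemma~\ref{lem:gain} we can prolong the chain with $F_{k+1}:=K$.
\end{proof}

\subsection*{A Rolle lemma}
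This will account for the factor $\{1,\dots,d\}$ in Theorem~B.

\begin{lemma}\label{lem:rolle}
Let $P\in K\{Y\}$ have order $r$, and let $y<z$ be zeros of $P$ with no zero of $P$ between them. If $S_P(y),S_P(z)\ne0$, then $S_P$ has a zero in $(y,z)$.
\end{lemma}
\begin{proof}
Let $a\in K^>$, $a\succ1$, and take $h\in K^>$ with $h^\dagger=-a$. We have $a^\dagger/a=-(1/a)'\prec1$. So for all $k$ we get $(a^kh)^\dagger\sim-a$, and hence $a^kh\prec1$. By induction, $h^{(k)}\sim(-a)^kh$. For sufficiently large $a$ we therefore have $y+h<z-h$, and Taylor expansion gives
\[P(y+h)\sim S_P(y)(-a)^rh,\qquad P(z-h)\sim-S_P(z)(-a)^rh.\]
By (C3) these have the same sign. So $S_P(y)S_P(z)<0$, and (C3) applies to $S_P$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

\subsection*{Fibered sets}
Let $K$ be a closed $H$-field with constant field $C$, and $d\ge1$. A definable set $X\subseteq K$ is \emph{$(0,d)$-fibered} if $|X|\le d$. It is \emph{$(k+1,d)$-fibered} if there is a definable increasing map $X\to C$ whose fibers are all $(k,d)$-fibered. Parameters are allowed, and may depend on the fiber. This is an ordered version of fiberability in \cite{HHM,Dim}.

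A $(k,d)$-fibered set embeds into $C^k\times\{1,\dots,d\}$, and its definable subsets are $(k,d)$-fibered. We also note:
\begin{enumerate}
\item[$(*)$] If $k\ge1$ and $X$ is covered by finitely many definable convex sets $J$ such that $X\cap J$ is $(k,d)$-fibered, then $X$ is $(k,d)$-fibered.
\end{enumerate}
To see this, refine the cover to disjoint convex sets $J_1<\dots<J_m$, and compose the map on $X\cap J_i$ with $c\mapsto2i+c/(1+|c|)$.

\begin{lemma}\label{lem:uniform}
Suppose $K$ is $\aleph_1$-saturated, and $X_a\subseteq K$ is defined by $\varphi(y,a)$, where $\varphi$ has no parameters. If $X_a$ is $(k,d)$-fibered, then there is a formula $\chi$ without parameters such that $\chi(a)$ holds and, in every closed $H$-field, $\chi(a^*)$ implies that $X_{a^*}$ is $(k,d)$-fibered.
\end{lemma}
\begin{proof}
This is clear for $k=0$. Let $k\ge1$, and let $f_b\colon X_a\to C$ witness the hypothesis, with parameter tuple $b$. For each $c\in C$, induction gives a formula true of $(a,b,c)$ which guarantees that $f_b^{-1}(c)$ is $(k-1,d)$-fibered. By saturation, finitely many of these formulas, $\chi_1,\dots,\chi_m$, cover all $c\in C$. Let $\chi(a)$ say that for some $b$, $f_b$ is an increasing map $X_a\to C$ and $\bigvee_i\chi_i(a,b,c)$ holds for all $c\in C$.
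\end{proof}

\noindent
In view of (C1), the next theorem implies Theorem~B.

\begin{theorem}\label{thm:fibered}
If $P\in K\{Y\}$ has order $r$ and degree $d\ge1$ in $Y^{(r)}$, then $Z(P)$ is $(r,d)$-fibered.
\end{theorem}
\begin{proof}
We arrange that $K$ has small derivation and, by Lemma~\ref{lem:uniform}, that $K$ is $\aleph_1$-saturated. Fix a countable closed $H$-subfield $F_0$ with $P\in F_0\{Y\}$. Say that $(F,J)$ has \emph{level $k$} if $J\subseteq K$ is convex and $F$-definable, and there are countable closed $H$-subfields $F_0\subseteq\dots\subseteq F_k=F$ such that for all $i<k$, every element of $J$ gains over $F_i$ a constant lying in $F_{i+1}$.

We prove by downward induction on $k\le r$ that if $(F,J)$ has level $k$, then $Z(P)\cap J$ is $(r-k,d)$-fibered. This suffices, since $(F_0,K)$ has level $0$.

\medskip\noindent
{\sc Case 1:} $k=r$. We show by induction on $e$ that each nonzero $Q\in F_0[Y,\dots,Y^{(r)}]$ of degree $e$ in $Y^{(r)}$ has at most $e$ zeros in $J$. For $e=0$ this follows from Corollary~\ref{cor:chain}. Let $e\ge1$. By factoring we may assume that $Q$ is irreducible. Corollary~\ref{cor:chain} gives $Z(Q)\cap J\subseteq F$, so this definable set is countable, and thus finite by saturation. The ideal generated by $Q$ and $S_Q$ in $F_0[Y,\dots,Y^{(r)}]$ contains a nonzero element not involving $Y^{(r)}$. So by the case $e=0$, $Q$ and $S_Q$ have no common zero in $J$. By Lemma~\ref{lem:rolle}, $S_Q$ has a zero between any two consecutive points of $Z(Q)\cap J$. As $S_Q$ has at most $e-1$ zeros in $J$, we get $|Z(Q)\cap J|\le e$.

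\medskip\noindent
{\sc Case 2:} $k<r$. We claim that each $y\in Z(P)\cap J$ lies in an $F$-definable convex set $J_y\subseteq J$ such that $Z(P)\cap J_y$ is $(r-k,d)$-fibered. There are only countably many $F$-definable sets, so by saturation finitely many $J_y$ then cover $Z(P)\cap J$, and $(*)$ finishes the proof.

If $y\in F$, take $J_y:=\{y\}$. Otherwise take $f\colon U\to C$ and $c=f(y)$ as in Lemma~\ref{lem:gain}, and replace $U$ by $U\cap J$. Let $F^*$ be a countable closed $H$-subfield containing $F$ and $c$. Then $(F^*,f^{-1}(c))$ has level $k+1$, so $Z(P)\cap f^{-1}(c)$ is $(r-k-1,d)$-fibered. By Lemma~\ref{lem:uniform}, the same holds with $c$ replaced by any element of some $F$-definable set $B\subseteq C$ containing $c$. By (C2), $B$ has finitely many convex components in $C$, and each is $F$-definable. So we may take $B$ convex in $C$. Then $J_y:=f^{-1}(B)$ is as claimed.
\end{proof}

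\subsection*{Finishing the proofs}

\begin{proof}[Proof of Theorem~A]
By (C1), extend $E$ to a closed $H$-field $K$ with constant field $C\cong\kk^{\rc}$. Let $W_n$ be the space of differential polynomials with coefficients in $F$ whose order and total degree are at most $n$. Then $F^{\da}\subseteq\bigcup_nZ(W_n)$, and Proposition~\ref{prop:family} applies to $W_n$ by (C3). By Theorem~\ref{thm:fibered}, $Z(P)$ embeds into $C^n\times\{1,\dots,n\}$ for each nonzero $P\in W_n$.

For (i), let $\kappa:=\max\{\kappa(F),\kappa(\kk)\}$ as in Lemma~\ref{lem:regular}. Proposition~\ref{prop:family}(i), applied to ordinary polynomials of bounded degree over $\kk$ and their zeros in $\kk^{\rc}$, shows that $C$ is $\kappa$-short. So the sets $C^n\times\{1,\dots,n\}$ are $\kappa$-short, and hence so are the $Z(W_n)$ and $F^{\da}$. Thus every ordinal that embeds into $F^{\da}$ is less than $\kappa$.

For (ii), note that $\alpha$ is infinite, so $C^n\times\{1,\dots,n\}$ has height at most $\alpha n+n\le\alpha^2$. By Proposition~\ref{prop:family}(ii), each $Z(W_n)$ has height less than $\alpha^\omega$. Now \eqref{eq:union} gives $\hgt F^{\da}\le\alpha^\omega$.
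\end{proof}

\begin{proof}[Proof of Corollary~C]
By Theorem~B, such a Hardy field $E$ is a union of sets $A_0,A_1,\dots$ of height less than $\omega^2$. Since $2^\omega$ embeds into $\R$, Lemma~\ref{lem:sep} gives increasing maps $s_n\colon E\to\R^{k_n}$, with $k_n<\omega$, such that each point of $A_n$ is alone in its fiber. Send $y\in E$ to
\[\big(s_0(y),\dots,s_n(y),0,0,\dots\big),\qquad\text{where $n$ is least with $y\in A_n$.}\]
This embeds $E$ into the set of real sequences with finite support, which is isomorphic to $\R[x^{-1}]$.
\end{proof}

\noindent
Corollary~C is optimal because $\R(x)$ is differentially algebraic over $\Q$ and contains $\R[x^{-1}]$. We end this section with the examples promised earlier.

\begin{example}\label{ex:sharp}
In the Hardy field $\R(x)$, the zeros of
\[P=\prod_{j=1}^d\big(Y^{(r)}-j\,(x^{-1})^{(r)}\big)\]
are the elements $p+jx^{-1}$ with $p\in\R[x]$ of degree less than $r$ and $1\le j\le d$. They form a copy of $\R^r\times\{1,\dots,d\}$. Any embedding $\R\times A\to\R\times B$ maps all but countably many of the sets $\{t\}\times A$ into sets of the form $\{t'\}\times B$, so it yields an embedding $A\to B$. Hence $Z(P)$ does not embed into $\R^r\times\{1,\dots,d-1\}$, nor into $\R^s\times\{1,\dots,n\}$ for any $s<r$ and any $n$. The same argument gives $\hgt\R(x)\ge\omega^2$, although $\hgt\R=\omega$.
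\end{example}

\begin{example}\label{ex:T}
Let $\gamma$ be a countable ordinal and $(q_\xi)_{\xi<\gamma}$ a strictly increasing sequence in $\Q$. The series $\sum_\xi c_\xi x^{-q_\xi}$ with real $c_\xi$ form a copy of $\R^\gamma$ in $\T$. As $\R^{\gamma+1}$ does not embed into $\R^\gamma$ \cite{Gia}, $\T$ has uncountable height. So by Theorem~A(ii), $\T$ is not differentially algebraic over any subfield of countable height. Shortness cannot detect this.
\end{example}

\begin{example}\label{ex:nondiff}
A maximal Hardy field contains a strictly decreasing sequence $(\varepsilon_\xi)_{\xi<\omega_1}$ of positive infinitesimals, since its cofinality is uncountable \cite[Section~2]{AD}. Take algebraically independent reals $c_\xi$ ($\xi<\omega_1$). The field generated by the $c_\xi+\varepsilon_\xi$ is archimedean, and therefore short. But the derivatives $\varepsilon_\xi'$ of its generators form a strictly increasing sequence.
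\end{example}

\section{O-minimal Differential Equations}\label{sec:omin}

\noindent
\emph{In this section $\kappa$ is an uncountable regular cardinal, and all sequences and subsequences have length $\kappa$.}

\subsection*{Monotone sequences in valued groups}
Let $G$ be an ordered abelian group with a valuation $w$ that takes values in an ordered set and is convex, so $0<a\le b$ implies $w(a)\ge w(b)$. Its \emph{ribs} are the ordered groups $\{a:w(a)\ge s\}/\{a:w(a)>s\}$, for $s\in w(G\setminus\{0\})$.

\begin{lemma}\label{lem:canon}
Suppose all ribs of $G$ are $\kappa$-short. Then each strictly monotone sequence in $G$ has a subsequence $(g_\xi)$ for which there is a strictly monotone sequence $(s_\xi)$ in $w(G\setminus\{0\})$ with
\[w(g_\xi-g_\eta)=\min(s_\xi,s_\eta)\qquad(\xi\ne\eta).\]
\end{lemma}
\begin{proof}
Let $(g_\xi)$ be strictly monotone. For each $\xi$, the map $\eta\mapsto w(g_\eta-g_\xi)$ is decreasing for $\eta>\xi$. If for some $\xi$ it is not eventually constant, pass to a subsequence on which it is strictly decreasing, and let $s_\eta$ be its value at $\eta$.

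Otherwise let $s_\xi$ be its eventual value. Then $(s_\xi)$ is increasing, and after passing to a subsequence we have $w(g_\eta-g_\xi)=s_\xi$ whenever $\xi<\eta$. If $s_\xi$ were constant from $\xi_0$ on, the differences $g_\xi-g_{\xi_0}$ would give a strictly monotone sequence in a rib. So $(s_\xi)$ has a strictly increasing subsequence.
\end{proof}

\noindent
Let $E$ be an $H$-field with constant field $C$ and value group $\Gamma$, and put $\Psi:=\psi(\Gamma\setminus\{0\})$. The ribs of $(E,v)$ are isomorphic to $C$. The map $\psi$ is a convex valuation on $\Gamma$ whose ribs embed into $C$: for the rib at $v\fm\in\Psi$, with $\fm>0$, send $va$ to the residue of $-a^\dagger/\fm$. Finally, $\gamma+\psi(\gamma)>\Psi$ for all $\gamma>0$, and so
\begin{equation}\label{eq:psi}
\psi(\alpha-\beta)>\min(\alpha,\beta)\qquad\text{for distinct }\alpha,\beta\in\Psi.
\end{equation}

\subsection*{Proof of Theorem~D}
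Put $T_0:=T$ if $T$ is power bounded, and $T_0:=\operatorname{Th}(\mathcal R)$ in the other case. Below, $\dcl$ and $\rk$ denote definable closure and rank for $T_0$, and $\Lambda$ is the field of exponents of $T_0$. We use the Wilkie inequality \cite[Section~5]{vdD}: if $H\subseteq M\subseteq E$, $M=\dcl M$, and $\rk(M|H)$ is finite, then
\begin{equation}\label{eq:wilkie}
\dim_\Lambda(\Gamma_M/\Gamma_H)\ \le\ \rk(M|H).
\end{equation}

By the chain rule, $b\in\dcl B$ implies $b'\in\dcl(B\cup B')$. So for $A\subseteq E$, the field
\[H_A:=\dcl\big(H\cup\{a^{(n)}:a\in A,\ n\ge0\}\big)\]
is closed under the derivation. We first check that $\rk(H_{\{y\}}|H)$ is finite for each $y\in E$. If $T=T_0$, the equation for $y$ shows that $\dcl(H,y,\dots,y^{(r-1)})$ is closed under the derivation. In the other case, $\Phi$ is piecewise a composition of $T_0$-definable functions, $\exp$, and $\log$, by \cite[Theorem~B]{DS}. Let $b_1,\dots,b_m$ be the values of the subterms that occur in evaluating $\Phi(y,\dots,y^{(r-1)})$. By induction on subterms, the derivative of each $b_j$ lies in $\dcl(H,y,\dots,y^{(r-1)},b_1,\dots,b_m)$. So this field is closed under the derivation, and contains $H_{\{y\}}$.

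Let $\kappa:=\max\{\kappa(H),\kappa(C)\}$ as in Lemma~\ref{lem:regular}, and suppose $(y_\xi)$ is a strictly monotone sequence in $E$. Passing to a subsequence, we have an $n$ with $\rk(H_{\{y_\xi\}}|H)\le n$ for all $\xi$. Apply Lemma~\ref{lem:canon} once to $(E,v)$ and then $n+1$ times to $(\Gamma,\psi)$, passing to common subsequences. This gives strictly monotone sequences $(\gamma^0_\xi)$ in $\Gamma$ and $(\gamma^1_\xi),\dots,(\gamma^{n+1}_\xi)$ in $\Psi$ such that for $\xi\ne\eta$ and $i\le n$,
\begin{equation}\label{eq:tower}
v(y_\xi-y_\eta)=\min(\gamma^0_\xi,\gamma^0_\eta),\qquad
\psi(\gamma^i_\xi-\gamma^i_\eta)=\min(\gamma^{i+1}_\xi,\gamma^{i+1}_\eta).
\end{equation}
By \eqref{eq:psi}, $\min(\gamma^i_\xi,\gamma^i_\eta)$ is strictly increasing in $i\ge1$. So for $1\le i<j$ there is at most one $\xi$ with $\gamma^i_\xi=\gamma^j_\xi$. Also $\Gamma_H$ is $\kappa$-short, being a monotone image of $H^>$, so fewer than $\kappa$ of the $\gamma^i_\xi$ lie in $\Gamma_H$. Given $N<\omega$, we can therefore choose a set $A$ of $N$ indices, one at a time, such that the elements
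\[\gamma^i_\xi\qquad(\xi\in A,\ 1\le i\le n+1)\]
are distinct and lie outside $\Gamma_H$.

Put $M:=H_{\{y_\xi:\,\xi\in A\}}$, so $\rk(M|H)\le nN$. By \eqref{eq:tower}, $\gamma^0_\xi\in\Gamma_M$ for all but at most one $\xi\in A$. Likewise, if $A'\subseteq A$ and $\gamma^i_\xi\in\Gamma_M$ for all $\xi\in A'$, then $\gamma^{i+1}_\xi\in\psi(\Gamma_M\setminus\{0\})\subseteq\Gamma_M$ for all but at most one $\xi\in A'$. Thus $\psi$ takes on $\Gamma_M$ at least $(n+1)(N-n-2)$ values outside $\Gamma_H$.

For $\lambda\in\Lambda^\times$ we have $\lambda\in C$ and $(a^\lambda)^\dagger=\lambda a^\dagger$, so $\psi(\lambda\gamma)=\psi(\gamma)$. Hence elements of $\Gamma_M$ whose $\psi$-values are distinct and outside $\Gamma_H$ are $\Lambda$-linearly independent over $\Gamma_H$. Now \eqref{eq:wilkie} gives
\[(n+1)(N-n-2)\ \le\ nN,\]
which is false for large $N$. So $E$ is $\kappa$-short, as required. \qed

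\bigskip\noindent
Throughout, [ADH] stands for M.~Aschenbrenner, L.~van den Dries, J.~van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud. 195, Princeton University Press, 2017.

\end{document}
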